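\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bern}{\mathrm{B}}

\title{A Short Proof of the Sparse Hanson--Wright Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Hanson--Wright inequalities of
He, Wang and Zhu for sparse $\alpha$-subexponential random vectors. It works
under the original moment hypothesis for every $\alpha\in(0,\infty]$, and it
includes the Bennett-type logarithmic gain for $\alpha>1$.

The proof has two parts. (1) One elementary inequality for sums, used three
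times, bounds the $r$-th moment of a quadratic form whose variables satisfy
Bernstein's moment condition up to order $r$. (2) The heavy-tailed bound and
the Bennett-type bound are both instances of this estimate. They come from
the two sides of the inequality $e^{-L}L^{k-2}\le k!\le 2r^{k-2}$, valid for
$2\le k\le r$ and $L>0$. No graphs are counted, and no concentration
inequality or chaos estimate is quoted.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X=(X_1,\dots,X_n)^T$ have independent centered coordinates, and let
$A=(a_{ij})$ be a real $n\times n$ matrix with zero diagonal. If the
coordinates have sub-gaussian norm at most $K$, the Hanson--Wright
inequality \cite{HW71,RV13} states that
\[
\Prob(|X^TAX|\ge t)\le
2\exp\Big(-c\min\Big\{\frac{t^2}{K^4\|A\|_F^2},\frac{t}{K^2\|A\|}\Big\}\Big).
\]
When each $X_i$ is usually zero, $K^4\|A\|_F^2$ can greatly exceed the variance
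of $X^TAX$. He, Wang and Zhu \cite{HWZ} proved bounds that take sparsity into
account. These are quadratic analogues of the inequalities of Bernstein and
Bennett. The two classical inequalities take a few lines to prove, whereas
the known proofs of their quadratic analogues need either an enumeration of
multigraphs or a chain of reductions to other chaos estimates. So we ask:

\begin{center}
\textit{Does the calculation behind Bernstein's inequality already give\\
the sparse Hanson--Wright inequalities?}
\end{center}

We show that it does. The setting is that of \cite{HWZ}.

\begin{definition}[Sparse $\alpha$-subexponential random vectors]
Let $\alpha\in(0,\infty]$, $K>0$ and $p_1,\dots,p_n\in(0,1]$. We call $X$
sparse $\alpha$-subexponential, with these parameters, if its coordinates are
independent and centered and
\begin{equation}\label{eq:hyp}
\E|X_i|^k\le p_i\,(Kk^{1/\alpha})^k\qquad\text{for all }k\ge1,
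\end{equation}
where $1/\infty=0$.
\end{definition}

The letters $C,c$ stand for positive absolute constants, and $c_\alpha$ for a
positive constant depending only on $\alpha$.

\medskip
\noindent\textbf{Notations:}
We write $\|A\|$, $\|A\|_F$ and $\|A\|_{\max}$ for the operator norm, the
Frobenius norm and the largest absolute entry of $A$, and
$\|Y\|_{L_r}=(\E|Y|^r)^{1/r}$. For positive weights $v=(v_1,\dots,v_n)$, put
\[
\sigma_v^2=\sum_{i,j}a_{ij}^2v_iv_j,\qquad
\gamma_v=\max_i\max\Big\{\sum_j|a_{ij}|v_j,\ \sum_j|a_{ji}|v_j\Big\}.
\]
Thus $\gamma_p$ is the quantity $\gamma_{1,\infty}$ of \cite{HWZ}. In all the
theorems, $A\ne0$ is a diagonal-free matrix, not necessarily symmetric,
$a\ne0$ is a vector in $\R^n$, and $\sigma,\Gamma,M,\lambda,m$ are any positive
numbers with
\[
\sigma_p\le\sigma,\quad \gamma_p\le\Gamma,\quad \|A\|_{\max}\le M,\qquad
\sum_ia_i^2p_i\le\lambda^2,\quad \|a\|_\infty\le m .
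\]

\subsection{Bernstein-type inequalities for sparse random vectors}

The first statement is the main theorem of \cite{HWZ}.

\begin{theorem}[{\cite[Theorem 1]{HWZ}}]\label{thm:quad}
If $X$ is sparse $\alpha$-subexponential with $\alpha\in(0,\infty]$, then for
all $t>0$,
\[
\Prob(|X^TAX|\ge t)\le e^2\exp\bigg(-c_\alpha\min\bigg\{
\frac{t^2}{K^4\sigma^2},\ \frac{t}{K^2\Gamma},\
\Big(\frac{t}{K^2M}\Big)^{\min\{\alpha,1\}/2}\bigg\}\bigg).
\]
\end{theorem}

Its linear counterpart is obtained along the way.

\begin{theorem}[{\cite[Theorem 2]{HWZ}}]\label{thm:lin}
Under the same hypothesis, for all $t>0$,
\[
\Prob(|\langle a,X\rangle|\ge t)\le e^2\exp\bigg(-c_\alpha\min\bigg\{
\frac{t^2}{K^2\lambda^2},\ \Big(\frac{t}{Km}\Big)^{\min\{\alpha,1\}}
\bigg\}\bigg).
\]
\end{theorem}

\subsection{Bennett-type inequalities for sparse random vectors}

For $\alpha>1$ the far tail is smaller than these bounds indicate. Set
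\begin{equation}\label{eq:T}
\beta=1-\frac1\alpha,\qquad
\Lambda=\max\{\Gamma,(M\sigma^2)^{1/3}\},\qquad
T_0=\frac{tm}{K\lambda^2},\qquad T=\frac{\sqrt{tM}}{K\Lambda}.
\end{equation}

\begin{theorem}[{\cite[Theorem 3]{HWZ}}]\label{thm:bennett}
Let $X$ be sparse $\alpha$-subexponential with $\alpha\in(1,\infty]$.
\begin{itemize}
\item (Linear form) If $T_0>1$, then
\[
\Prob(|\langle a,X\rangle|\ge t)\le
e^2\exp\Big(-c\,\frac{t}{Km}\,(\log T_0)^\beta\Big).
\]
\item (Quadratic form) If $T>1$, then
\[
\Prob(|X^TAX|\ge t)\le
e^2\exp\Big(-c\,\sqrt{\frac{t}{K^2M}}\,(\log T)^\beta\Big).
\]
\end{itemize}
\end{theorem}

The versions of these bounds that involve the Lambert function
\cite[Theorems 9 and 10]{HWZ} are stated and proved in
Section~\ref{sec:improved}.

All the proofs go through a truncated form of Bernstein's moment condition.
Given positive numbers $v_1,\dots,v_n,b,s$, we say that $X$ satisfies
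$\Bern(v,b,s)$ if its coordinates are independent and centered and
\begin{equation}\label{eq:B}
\E|X_i|^k\le v_i\,k!\,b^{k-2}\qquad\text{for all integers }2\le k\le s .
\end{equation}
We prove one moment bound under \eqref{eq:B}, in which $\alpha$ does not
appear. A given vector satisfies \eqref{eq:B} for many pairs $(v,b)$, and we
choose the pair to suit the deviation $t$. For $\alpha<1$ we let $b$ grow with
$s$. For $\alpha>1$ we shrink $b$ by a factor $L^\beta$ at the price of
multiplying $v$ by $e^L$, which produces the logarithm.

\medskip
\noindent\textbf{Organization:}
Section~\ref{sec:old} describes the earlier proofs and what we take from them.
Section~\ref{sec:proofs} contains the moment bound and the proofs of
Theorems~\ref{thm:quad} and~\ref{thm:lin}. Section~\ref{sec:improved} treats
the logarithmic gain.

\section{Previous results and comparison}\label{sec:old}

\paragraph{Combinatorial proofs.}
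Zhou \cite{Zhou19} proved a Hanson--Wright inequality for sparse sub-gaussian
vectors. Schudy and Sviridenko \cite{SS} obtained Bernstein-type bounds for
multilinear polynomials by expanding high moments over hypergraphs, and He,
Knowles and Marcozzi \cite{HKM19} used a moment expansion for sparse Bernoulli
vectors. The proof in \cite{HWZ} is of this kind. It bounds the weight of each
multigraph through spanning unicyclic subgraphs, and counts multigraphs by
components and degrees. The degree factors are then estimated separately for
$\alpha<1$ and for $\alpha>1$, and the linear forms have their own expansion.

\paragraph{Proofs by comparison with a model chaos.}
Kolesko and Lata{\l}a \cite{KL15} found two-sided moment bounds for chaoses in
symmetric variables with log-convex tails. They iterate a linear estimate of
Hitczenko, Montgomery-Smith and Oleszkiewicz \cite{HMO97} (see also
\cite{Latala97}) and then apply Gaussian chaos bounds. For Bernoulli multiples
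of $\alpha$-subexponential variables with $\alpha\le1$, Dai, He, Wang and Zhu
\cite{DHWZ25} sharpened Theorem~\ref{thm:quad}, and Dai and Wang \cite{DW26}
extended the result to all degrees. The latter proof decouples, symmetrizes,
contracts to Weibull variables while keeping the Bernoulli selectors, and
invokes \cite{KL15}.

Building on \cite{DW26}, Dai, He, Wang and Zhu \cite{DHWZ26} recently obtained
the Bennett-type gain in all degrees, with finer norms than those in
Theorem~\ref{thm:bennett}. They compare each symmetrized input with a scaled
sum of $N$ sparse exponential variables, apply the known chaos bound to the
replicated coefficient array, and optimize over $N$. The papers \cite{KL15}
and \cite{DHWZ26} are the closest to ours.

\paragraph{Ideas used here.}
Replacing each vector in turn by a Gaussian part and a one-coordinate part
(Step 2 below) is the scheme of \cite[Section 2]{KL15}, and the interpolation
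between $\ell_2$ and $\ell_\infty$ in Step 3 is as in \cite[Remark 3]{KL15}.
Iterated Rosenthal inequalities were used earlier for $U$-statistics by Gin\'e,
Lata{\l}a and Zinn \cite{GLZ00}. Decoupling by a random subset and
diagonalizing the Gaussian form are standard; see \cite{RV13}. The bound
$\|B\|\le\gamma_v$ in Step 3 is Schur's test, also used in \cite{HWZ}. Paying an
exponential factor in the variance to reduce the large-jump term appears in
Pinelis's family of Rosenthal inequalities \cite[Theorem 4.1]{Pinelis94}. It is
also the mechanism of \cite{DHWZ26}, whose $N$ corresponds to our $e^L$.

\paragraph{Technical novelty and comparison of approaches.}
Our contribution is the proof; the tail bounds are known. The simplification
comes from working under \eqref{eq:B}, which helps in three ways.
\begin{itemize}
\item The linear estimate that has to be iterated follows directly from
\eqref{eq:B}, by the textbook Bernstein calculation cut off at degree $r$. It
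needs no symmetry and no assumption on the shape of the tails. This removes
symmetrization, contraction, the Bernoulli selectors, and the appeals to
\cite{HMO97,KL15}. The same estimate also handles the Gaussian chaos.
\item Only moments of order at most $s$ are constrained. The case $\alpha<1$
therefore follows from $k!\le2s^{k-2}$.
\item The weights $v_i$ need not be probabilities. Replication and its
comparison lemma are therefore replaced by $k!\ge e^{-L}L^{k-2}$.
\end{itemize}
No result from the works above is assumed in what follows.

\section{Proofs of Theorem \ref{thm:quad} and Theorem \ref{thm:lin}}
\label{sec:proofs}

Here is the moment bound on which everything rests.

\begin{lemma}\label{lem:quad}
Let $r\ge2$ be an even integer, let $X$ satisfy $\Bern(v,b,r)$, and let $A$ be
diagonal-free. Then
\[
\|X^TAX\|_{L_r}\le C\max\big\{\sqrt r\,\sigma_v,\ r\gamma_v,\
r^2b^2\|A\|_{\max}\big\}.
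\]
\end{lemma}

We derive it from a Rosenthal-type inequality for sums, proved in
Section~\ref{sec:linproof}. Let $g$ be a standard Gaussian vector in $\R^n$, and
put $G=(\sqrt{v_i}\,g_i)_{i\le n}$. For $r=2q$ we have
$\E g_1^r=(r-1)!!=2^{-q}(q+1)\cdots(2q)$, so
\begin{equation}\label{eq:gauss}
(r/4)^{r/2}\le\E g_1^r\le r^{r/2}.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $r\ge2$ be an even integer and let $X$ satisfy $\Bern(v,1,r)$. For every
$y\in\R^n$,
\begin{align}
\E\langle y,X\rangle^r&\le(4e)^r\Big(\E\langle y,G\rangle^r
+r^r\sum_iv_iy_i^r\Big),\label{eq:dom}\\
\|\langle y,X\rangle\|_{L_r}&\le4e\max\Big\{
\Big(r\sum_iv_iy_i^2\Big)^{1/2},\ r\|y\|_\infty\Big\}.\label{eq:bern}
\end{align}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:quad}}

Replacing $(X,v,A)$ by $(X/b,\,v/b^2,\,b^2A)$, we may assume $b=1$. After
multiplying $A$ by a constant, it is enough to show that
$\|X^TAX\|_{L_r}\le C$ when
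\begin{equation}\label{eq:norm}
\sigma_v^2\le r^{-1},\qquad \gamma_v\le r^{-1},\qquad \|A\|_{\max}\le r^{-2}.
\end{equation}

\noindent\textbf{Step 1. (Decouple).}
For $I\subset\{1,\dots,n\}$, let $A_I$ have entries
$a_{ij}\mathbf 1(i\in I,\ j\notin I)$. Since $A$ is diagonal-free, the average of
$A_I$ over all $I$ is $A/4$. The rows and columns on which $A_I$ is supported
involve disjoint sets of coordinates, so $X^TA_IX$ has the law of $X^TA_IX'$,
where $X'$ is an independent copy of $X$. By the triangle inequality,
\[
\|X^TAX\|_{L_r}\le4\max_I\|X^TA_IX'\|_{L_r}.
\]
Each $A_I$ satisfies \eqref{eq:norm}. It thus suffices to bound
$\|X^TAX'\|_{L_r}$ for an arbitrary matrix $A$ satisfying \eqref{eq:norm}.

\medskip
\noindent\textbf{Step 2. (Apply the linear estimate twice).}
Let $\mu$ be the finite measure on $\R^n$ obtained from the law of $G$ by adding
a mass $v_i$ at $re_i$ for each $i$, where $(e_i)$ is the standard basis. Then
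\eqref{eq:dom} reads
$\E\langle y,X\rangle^r\le(4e)^r\int\langle y,x\rangle^r\,d\mu(x)$.
Apply this to $X$ with $y=AX'$, and then to $X'$ with $y=A^Tx$. The integrands
are nonnegative, so Fubini's theorem gives
\[
\E(X^TAX')^r\le(4e)^{2r}\iint(x^TAx')^r\,d\mu(x)\,d\mu(x').
\]
With $G'=(\sqrt{v_i}\,g_i')_{i\le n}$ an independent copy of $G$, the double
integral equals
\begin{equation}\label{eq:four}
\E(G^TAG')^r+r^r\sum_iv_i\,\E(AG)_i^r+r^r\sum_jv_j\,\E(A^TG)_j^r
+r^{2r}\sum_{i,j}v_iv_ja_{ij}^r .
\end{equation}

\noindent\textbf{Step 3. (Bound the four terms).}
By \eqref{eq:norm}, the last term is at most
\[
r^{2r}\|A\|_{\max}^{r-2}\,\sigma_v^2\le r^3.
\]

In the second term, $(AG)_i$ is a centered Gaussian variable with variance
$\nu_i^2=\sum_ja_{ij}^2v_j$. We have $\nu_i^2\le\gamma_v\|A\|_{\max}\le r^{-3}$ and
$\sum_iv_i\nu_i^2=\sigma_v^2$. By \eqref{eq:gauss}, this term is at most
\[
r^{3r/2}\sum_iv_i\nu_i^r\le r^{3r/2}\,r^{-3(r-2)/2}\,\sigma_v^2\le r^2 .
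\]
The same bound holds for the third term, with $A^T$ in place of $A$.

For the first term, let $B=(\sqrt{v_i}\,a_{ij}\sqrt{v_j})_{i,j}$ have singular
values $s_1,\dots,s_n$. Then $\sum_ls_l^2=\sigma_v^2\le1/r$. Also
$\max_ls_l=\|B\|\le\gamma_v\le1/r$, because for unit vectors $x,y$,
\[
|x^TBy|\le\frac12\sum_{i,j}|a_{ij}|\,(v_jx_i^2+v_iy_j^2)\le\gamma_v .
\]
By rotation invariance, $G^TAG'=g^TBg'$ has the law of $\sum_ls_lg_lg_l'$. The
products $g_lg_l'$ are independent and centered, and
$\E|g_lg_l'|^k\le((k-1)!!)^2\le k!$. So \eqref{eq:bern} applies to them with all
weights equal to $1$, and gives $\E(G^TAG')^r\le(4e)^r$.

\medskip
\noindent\textbf{Step 4. (Conclusion).}
The sum \eqref{eq:four} is at most $(4e)^r+2r^2+r^3\le(5e)^r$. Hence
$\|X^TAX'\|_{L_r}\le(4e)^2\cdot5e$, which proves the lemma. \qed

\subsubsection{Proof of Lemma \ref{lem:lin}}\label{sec:linproof}

We claim that
\begin{equation}\label{eq:ros}
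\E\langle y,X\rangle^r\le(2e)^r
\Big[\Big(r\sum_iv_iy_i^2\Big)^{r/2}+r^r\sum_iv_iy_i^r\Big].
\end{equation}
By homogeneity, assume that the bracket equals $r^r$. Then
$\sum_iv_iy_i^2\le r$ and $\sum_iv_iy_i^r\le1$. For $2\le k\le r$ we have
$|y_i|^k\le y_i^2+y_i^r$, and hence $\sum_iv_i|y_i|^k\le2r$. The multinomial
theorem, $\E X_i=0$ and \eqref{eq:B} now give
\begin{align*}
\frac{\E\langle y,X\rangle^r}{2^r\,r!}
&=\sum_{k_1+\dots+k_n=r}\ \prod_i\frac{(y_i/2)^{k_i}\,\E X_i^{k_i}}{k_i!}\\
&\le\prod_i\Big(1+\sum_{k=2}^r2^{-k}v_i|y_i|^k\Big)
\le\exp\Big(2r\sum_{k\ge2}2^{-k}\Big)=e^r .
\end{align*}
As $r!\le r^r$, this proves \eqref{eq:ros}.

By \eqref{eq:gauss}, the first term in the bracket is at most
$2^r\,\E\langle y,G\rangle^r$, which gives \eqref{eq:dom}. For \eqref{eq:bern},
scale $y$ so that the maximum there equals $1$. The bracket is then at most
$1+r^r\,r^{-(r-2)}\,r^{-1}=1+r\le2^r$. \qed

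\subsection{Proof of Theorem \ref{thm:quad} and Theorem \ref{thm:lin}}

We first pass from moments to tails. There is an absolute constant $C_0\ge1$
such that, for any $s>0$, the condition $\Bern(v,b,s)$ implies
\begin{align}
\Prob\Big(|X^TAX|\ge C_0\max\big\{\sqrt s\,\sigma_v,\ s\gamma_v,\
s^2b^2M\big\}\Big)&\le e^{2-s},\label{eq:tailq}\\
\Prob\Big(|\langle a,X\rangle|\ge C_0\max\Big\{
\Big(s\sum_iv_ia_i^2\Big)^{1/2},\ sbm\Big\}\Big)&\le e^{2-s}.\label{eq:taill}
\end{align}
For $s<2$ there is nothing to prove. Otherwise take $r=2\lfloor s/2\rfloor$, so
that $s-2<r\le s$. Markov's inequality for the $r$-th power gives both bounds,
by Lemma~\ref{lem:quad} and by \eqref{eq:bern} applied to $X/b$ with weights
$v/b^2$.

Now assume \eqref{eq:hyp}, and scale so that $K=1$. Since $k^k\le e^kk!$,
\begin{equation}\label{eq:fact}
\E|X_i|^k\le p_i\,e^{k/\alpha}\,k!\,(k!)^{1/\alpha-1}.
\end{equation}
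If $\alpha>1$, then \eqref{eq:hyp} also holds with $\alpha=1$, so we may assume
$\alpha\le1$. For $2\le k\le s$ we have $k!\le2s^{k-2}$. By \eqref{eq:fact}, $X$
satisfies $\Bern(v,b,s)$ with
\begin{equation}\label{eq:heavy}
v=Dp,\qquad b=e^{1/\alpha}s^{1/\alpha-1},\qquad\text{where }D=(2e^2)^{1/\alpha}.
\end{equation}
The thresholds in \eqref{eq:tailq} and \eqref{eq:taill} are then at most
\[
C_0D\max\{\sqrt s\,\sigma,\ s\Gamma,\ s^{2/\alpha}M\}
\qquad\text{and}\qquad
C_0D\max\{\sqrt s\,\lambda,\ s^{1/\alpha}m\}.
\]
Put $c_\alpha=(C_0D)^{-2}$ and choose, respectively,
\[
s=c_\alpha\min\Big\{\frac{t^2}{\sigma^2},\ \frac t\Gamma,\
\Big(\frac tM\Big)^{\alpha/2}\Big\}
\qquad\text{and}\qquad
s=c_\alpha\min\Big\{\frac{t^2}{\lambda^2},\ \Big(\frac tm\Big)^{\alpha}\Big\}.
\]
In each case the threshold is at most $C_0D\sqrt{c_\alpha}\,t=t$. Both theorems
follow, with an absolute constant when $\alpha\ge1$. \qed

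\begin{remark}
The proof of Lemma~\ref{lem:quad} uses $\gamma_v$ only to bound $\|B\|$ and
\[
\nu=\max_i\max\Big\{\sum_ja_{ij}^2v_j,\ \sum_ja_{ji}^2v_j\Big\}^{1/2}.
\]
Neither quantity increases when $A$ is replaced by $A_I$. The same lines
therefore prove
\[
\|X^TAX\|_{L_r}\le C\max\big\{\sqrt r\,\|B\|_F,\ r\|B\|,\ r^{3/2}b\,\nu,\
r^2b^2\|A\|_{\max}\big\}.
\]
With the choice \eqref{eq:heavy} and $s=r$, this is the moment form of the
sharper inequality \cite[Theorem 2]{DHWZ25} for diagonal-free matrices, under
the hypothesis \eqref{eq:hyp} alone.
\end{remark}

\section{Precise tail bounds for the linear and quadratic forms}
\label{sec:improved}

In this section $\alpha\in(1,\infty]$, so $\beta\in(0,1]$. For
$x\in(-1/e,0)$, let $W_{-1}(x)$ be the solution $w<-1$ of $we^w=x$. Following
\cite{HWZ}, define
\[
H_\alpha(u)=\big[-\beta\,W_{-1}(-\beta^{-1}u^{-1/\beta})\big]^\beta
\quad\text{if }u>(e/\beta)^\beta,\qquad H_\alpha(u)=0\quad\text{otherwise}.
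\]
Let $T_0$ be as in \eqref{eq:T}, and put
\[
T_1=\frac M\Gamma\sqrt{\frac t{K^2M}},\qquad
T_2=\Big(\frac M\sigma\Big)^{2/3}\sqrt{\frac t{K^2M}} .
\]
Then $\min\{T_1,T_2\}$ is the number $T$ of \eqref{eq:T}.

\begin{theorem}[{\cite[Theorems 9 and 10]{HWZ}}]\label{thm:lambert}
If $X$ is sparse $\alpha$-subexponential with $\alpha\in(1,\infty]$, then for
all $t>0$,
\begin{align*}
\Prob(|\langle a,X\rangle|\ge t)&\le e^2\exp\Big(-c\min\Big\{
\frac{t^2}{K^2\lambda^2},\ \frac t{Km}\max\{1,H_\alpha(T_0)\}\Big\}\Big),\\
\Prob(|X^TAX|\ge t)&\le e^2\exp\Big(-c\min\Big\{
\frac{t^2}{K^4\sigma^2},\ \frac t{K^2\Gamma},\
\sqrt{\frac t{K^2M}}\max\big\{1,\min_{i=1,2}H_\alpha(T_i)\big\}\Big\}\Big).
\end{align*}
\end{theorem}

In \cite{HWZ} the definitions of $T_0,T_1,T_2$ contain unspecified constants
depending on $\alpha$. Here these constants equal $1$.

\subsection{Proof of Theorem \ref{thm:bennett}}

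Scale $X$, $A$, $a$ and $t$ so that $K=M=m=1$. This does not change $T$ in the
quadratic case or $T_0$ in the linear case. For any $L>0$, the exponential
series gives $k!\ge(k-2)!\ge e^{-L}L^{k-2}$. Insert this in the last factor of
\eqref{eq:fact}, whose exponent is $-\beta<0$. We find that $X$ satisfies
$\Bern(v,b,s)$ for every $s$, with
\begin{equation}\label{eq:light}
v=e^{L+2}p,\qquad b=eL^{-\beta}.
\end{equation}
Put $c=(e^2C_0)^{-2}$, and note that $L^\beta\le\max\{1,L\}\le e^L$.

\medskip
\noindent\emph{Quadratic form.}
The threshold in \eqref{eq:tailq} is at most
\[
e^2C_0\max\{e^L\sqrt s\,\sigma,\ e^Ls\Gamma,\ s^2L^{-2\beta}\}.
\]
Choose $L=\frac12\log T$ and $s=c\sqrt t\,L^\beta$, so that $e^L=\sqrt T$ and
$s\le c\sqrt{tT}$. By \eqref{eq:T}, $\Gamma\le\sqrt t/T$ and
$\sigma\le(\sqrt t/T)^{3/2}$. Therefore
\[
e^L\sqrt s\,\sigma\le\sqrt c\,t\,T^{-3/4},\qquad e^Ls\Gamma\le ct,\qquad
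s^2L^{-2\beta}=c^2t .
\]
The threshold is thus at most $t$, and $\Prob(|X^TAX|\ge t)\le e^{2-s}$ with
$s\ge\frac c2\sqrt t\,(\log T)^\beta$.

\medskip
\noindent\emph{Linear form.}
The threshold in \eqref{eq:taill} is at most
$eC_0\max\{(e^Ls\lambda^2)^{1/2},\,sL^{-\beta}\}$. Choose $L=\frac12\log T_0$ and
$s=ctL^\beta\le ct\sqrt{T_0}$. Since $\lambda^2=t/T_0$, we get
$e^Ls\lambda^2\le ct^2$ and $sL^{-\beta}=ct$. The threshold is again at most $t$,
and $s\ge\frac c2\,t\,(\log T_0)^\beta$. \qed

\subsection{Proof of Theorem \ref{thm:lambert}}

Let $u=T_0$ for the linear form and $u=T$ for the quadratic form. In the second
case $u$ is one of $T_1,T_2$, so $\min_iH_\alpha(T_i)\le H_\alpha(u)$.

If $H_\alpha(u)\le1$, the claims are Theorems~\ref{thm:lin} and~\ref{thm:quad}.
Otherwise put $\ell=H_\alpha(u)^{1/\beta}>1$. The equation defining $W_{-1}$ says
that $u=e^\ell\ell^{-\beta}$. Since $\ell^\beta\le\ell\le e^{\ell/2}$, it follows
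that $u\ge e^{\ell/2}>1$ and
\[
H_\alpha(u)=\ell^\beta\le2(\log u)^\beta .
\]
The claims now follow from Theorem~\ref{thm:bennett}. \qed

\begin{remark}
The applications in \cite{HWZ} use moment bounds, which can be read off in the
same way. For even $r>\Lambda/M$, apply Lemma~\ref{lem:quad} to $X/K$ with
\eqref{eq:light} and $L=\frac12\log(rM/\Lambda)$. Both $e^L\sqrt r\,\sigma$ and
$e^Lr\Gamma$ are at most $r^2Me^{-L}\le r^2ML^{-2\beta}$, so
\[
\|X^TAX\|_{L_r}\le\frac{CK^2r^2M}{[\log(rM/\Lambda)]^{2\beta}} .
\]
\end{remark}

\end{document}
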